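\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}

\title{\bf Gauge and Morita equivalence via invariant vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}
\numberwithin{equation}{section}

\newcommand{\hO}{\widehat{\Omega}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bursztyn and Radko that gauge-equivalent
integrable Poisson structures are Morita equivalent. We evaluate the twisted
$2$-form of the bimodule on the invariant vector fields of the symplectic
groupoid. Nondegeneracy, the Poisson property of the two projections,
orthogonality of their fibers and completeness all follow from the resulting
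formula. The proof starts from the definition of a symplectic groupoid and uses
no Dirac geometry.
\end{abstract}

\section{Introduction}

Morita equivalence of Poisson manifolds was defined by Xu \cite{Xu91} as a
geometric counterpart of Morita equivalence of algebras, with dual pairs
\cite{We83} in the role of bimodules. Gauge transformations, due to \v{S}evera
and Weinstein \cite{SW}, modify a Poisson structure $\pi$ on $M$ by a closed
$2$-form $B$, producing $\pi_B=\pi(1+B\pi)^{-1}$. The two notions were linked by
Bursztyn and Radko \cite[Thm.~5.1]{BR}: if $(G,\Omega,\alpha,\beta)$ is the
$\alpha$-simply-connected symplectic groupoid of $(M,\pi)$, then $G$, with the
form
\[
\Omega-\beta^*B,
\]
is a Morita equivalence bimodule between $(M,\pi)$ and $(M,\pi_B)$. This bimodule
has since become a standard tool in the study of Picard groups of Poisson
manifolds \cite{BW,BF}.

The proof in \cite{BR} has three stages. The functorial properties of linear Dirac
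structures show that gauge transformations preserve dual pairs
\cite[Thms.~2.16 and 3.6]{BR}. This is used to construct a second symplectic
groupoid, which integrates $\pi_B$ \cite[Thm.~4.1]{BR}. Completeness of the
bimodule is then deduced from a result of \cite{CDW}, applied to each of the two
groupoids.

Parts of this argument have been revisited. Frejlich and M\u{a}rcu\c{t} \cite{FM}
describe dual pairs in Dirac geometry in a way well suited to the first stage.
Ortiz \cite{Or} obtains the second stage by integrating infinitesimal data. Xu
\cite[Sec.~4.1]{Xu04} proves a more general result for quasi-symplectic groupoids;
to recover the Poisson statement from it, one needs the integration of $\pi_B$ and
the passage from Morita equivalence of groupoids to that of Poisson manifolds. The
work closest to ours is that of Alekseev and Meinrenken \cite[Sec.~1.5]{AM}. They
give a short proof of the second stage by performing two gauge transformations of
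$G$ in succession. It takes as known that gauge transformations pull back along
Poisson maps, and it does not address completeness or Morita equivalence.

In this note the three stages are replaced by one computation. Its point is that
twisting $\Omega$ does not change the space of vector fields dual to pulled-back
$1$-forms. These are the invariant vector fields of $G$, before and after the
twist, and only their labelling by $1$-forms changes. Every property required of
the bimodule is therefore a property of these vector fields. The theorems below
are not new, and Lemma~\ref{lem:inv} is classical. Our contribution is the shorter
derivation, in particular the treatment of nondegeneracy and completeness.

In Section~\ref{sec:groupoids} we fix conventions and prove the one lemma that we
need, on invariant vector fields.

In Section~\ref{sec:gauge} we carry out the computation, allowing a gauge
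transformation on each side of $G$.

In Section~\ref{sec:morita} we specialize it to obtain the Morita equivalence, and
compare the argument with the original one.

\section{Dual pairs and symplectic groupoids}
\label{sec:groupoids}

\subsection{Conventions}

We follow the notation of \cite{BR}. A $2$-form $B$ is regarded as the map
$v\mapsto B(v,\cdot)$ from vectors to covectors. A bivector is regarded as a map
in the opposite direction, with signs chosen so that the Poisson structure of a
symplectic form $\Omega$ is $\Omega^{-1}$. Thus a map
$J:(S,\Omega)\to(M,\pi)$ is Poisson when
\[
TJ\bigl(\Omega^{-1}(J^*\eta)\bigr)=\pi(\eta)
\quad\mbox{for all } \eta\in\Omega^1(M).
\]
It is \textbf{complete} if the vector field $\Omega^{-1}(J^*df)$ is complete
whenever $\pi(df)$ is. At each point of $S$, the symplectic orthogonal
$(\ker TJ)^\Omega$ consists of the values of the vector fields
$\Omega^{-1}(J^*\eta)$, since the image of $J^*$ is the annihilator of $\ker TJ$.

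Two Poisson maps $J_i:(S,\Omega)\to(M_i,\pi_i)$, $i=1,2$, form a \textbf{dual
pair} if $(\ker TJ_1)^\Omega=\ker TJ_2$. The pair is \textbf{full} if both maps are
surjective submersions, and \textbf{complete} if both maps are complete.

For a closed $2$-form $B$ on $(M,\pi)$, the \textbf{gauge transformation}
$\tau_B(\pi)$ is the subbundle $\{(\pi\xi,\,\xi+B\pi\xi)\}$ of $TM\oplus T^*M$. It
is a Poisson structure precisely when $1+B\pi:T^*M\to T^*M$ is invertible
\cite[Sec.~3]{SW}, and it is then the graph of
\[
\pi_B\doteq\pi(1+B\pi)^{-1}.
\]

Let $G$ be a Lie groupoid over $M$, with source $\alpha$, target $\beta$,
multiplication $m$ and identity section $\epsilon$. On the graph
$\gamma_m=\{(g,h,gh)\}$ of the multiplication we have
\begin{equation}\label{eq:three}
\alpha(g)=\alpha(gh),\qquad \beta(h)=\beta(gh),\qquad \beta(g)=\alpha(h).
\end{equation}
As usual, $M$ and the fibers of $\alpha$ and $\beta$ are Hausdorff, but $G$ need
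not be. A symplectic form $\Omega$ makes $G$ a \textbf{symplectic groupoid} if
$\gamma_m$ is lagrangian for $\Omega\oplus\Omega\oplus(-\Omega)$. It
\textbf{integrates} $(M,\pi)$ if $\alpha:(G,\Omega)\to(M,\pi)$ is a Poisson map.

\subsection{Invariant vector fields}

From now on, $(G,\Omega,\alpha,\beta)$ is a symplectic groupoid integrating
$(M,\pi)$. For any $1$-form $\xi$ on $M$, closed or not, set
\[
R_\xi\doteq\Omega^{-1}(\alpha^*\xi),\qquad L_\xi\doteq\Omega^{-1}(\beta^*\xi).
\]
The following facts go back to \cite{CDW} and, for the completeness of invariant
vector fields, to \cite[Appendix]{KS}. We prove them here, so that no step is left
to a reference.

\begin{lemma}\label{lem:inv}
The vector fields $R_\xi$ and $L_\xi$ have the following properties.
\begin{itemize}
\item[(i)] $T\alpha(R_\xi)=\pi(\xi)$, \ $T\beta(R_\xi)=0$, \
$T\alpha(L_\xi)=0$, \ $T\beta(L_\xi)=-\pi(\xi)$.
\item[(ii)] At each point of $G$, the $R_\xi$ span $\ker T\beta$.
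\item[(iii)] If $\pi(\xi)$ is complete, then so are $R_\xi$ and $L_\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eq:three}), the $1$-forms $(\alpha^*\xi,0,-\alpha^*\xi)$,
$(0,\beta^*\xi,-\beta^*\xi)$ and $(\beta^*\xi,-\alpha^*\xi,0)$ on
$G\times G\times G$ annihilate $T\gamma_m$. Since $\gamma_m$ is lagrangian, the
dual vector fields
\[
(R_\xi,0,R_\xi),\qquad (0,L_\xi,L_\xi),\qquad (L_\xi,-R_\xi,0)
\]
are tangent to it. A vector $(u,v,w)$ tangent to $\gamma_m$ satisfies
$T\beta(u)=T\alpha(v)$ and $w=Tm(u,v)$. The first equation gives $(i)$, because
$T\alpha(R_\xi)=\pi(\xi)$ by hypothesis. The second says that $R_\xi$ is
right-invariant and $L_\xi$ is left-invariant.

From $2\dim G-\dim M=\dim\gamma_m=\frac32\dim G$ we see that $\ker T\beta$ has rank
$\dim M$. As $\xi\mapsto R_\xi$ is pointwise injective, $(ii)$ follows.

For $(iii)$, note that each integral curve of $L_\xi$ stays in one
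$\alpha$-fiber, where uniqueness of integral curves holds. Suppose that the domain
of a maximal integral curve $u$ has a finite endpoint $b$. By $(i)$,
$\beta\circ u$ is part of an integral curve $c:\mathbb{R}\to M$ of $-\pi(\xi)$. Let
$v$ be an integral curve of $L_\xi$, defined on an open interval $I\ni b$, with
$v(b)=\epsilon(c(b))$. Then $\beta\circ v=c$ on $I$. Choose $s\in I$ in the domain
of $u$. By left invariance,
\[
t\longmapsto u(s)\,v(s)^{-1}\,v(t),\qquad t\in I,
\]
is an integral curve of $L_\xi$ which agrees with $u$ at $t=s$. It extends $u$ past
$b$, a contradiction. For $R_\xi$, exchange $\alpha$ with $\beta$, replace
$-\pi(\xi)$ by $\pi(\xi)$, and use the curve $v(t)\,v(s)^{-1}u(s)$.
\end{proof}

\section{Gauge transformations of a symplectic groupoid}
\label{sec:gauge}

Let $B_1$ and $B_2$ be closed $2$-forms on $M$, and consider the closed $2$-form
\[
\hO\doteq\Omega+\alpha^*B_1-\beta^*B_2 .
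\]

\begin{theorem}\label{thm:pair}
If $1+B_1\pi$ and $1+B_2\pi$ are invertible, then $\hO$ is symplectic and
\[
(M,\pi_{B_1})\stackrel{\alpha}{\longleftarrow}(G,\hO)
\stackrel{\beta}{\longrightarrow}(M,-\pi_{B_2})
\]
is a complete full dual pair.
\end{theorem}

\begin{proof}
For $v\in TG$ we have, by definition,
\begin{equation}\label{eq:def}
\hO(v)=\Omega(v)+\alpha^*\bigl(B_1(T\alpha\,v)\bigr)
-\beta^*\bigl(B_2(T\beta\,v)\bigr).
\end{equation}
Taking $v=R_\xi$ and $v=L_\xi$ and using Lemma~\ref{lem:inv}$(i)$, we get
\begin{equation}\label{eq:key}
\hO(R_\xi)=\alpha^*\bigl((1+B_1\pi)\xi\bigr),\qquad
\hO(L_\xi)=\beta^*\bigl((1+B_2\pi)\xi\bigr).
\end{equation}
So, at each point, the image of $\hO$ contains the images of $\alpha^*$ and
$\beta^*$. By (\ref{eq:def}) it then contains every $\Omega(v)$, that is, every
covector. Hence $\hO$ is symplectic.

Given $\eta\in\Omega^1(M)$, put $\xi_i=(1+B_i\pi)^{-1}\eta$. Then (\ref{eq:key})
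becomes
\begin{equation}\label{eq:inverse}
\hO^{-1}(\alpha^*\eta)=R_{\xi_1},\qquad \hO^{-1}(\beta^*\eta)=L_{\xi_2},
\qquad\mbox{where }\ \pi(\xi_i)=\pi_{B_i}(\eta).
\end{equation}
We apply the three parts of Lemma~\ref{lem:inv} to these vector fields. By $(i)$,
they project under $\alpha$ and $\beta$ to $\pi_{B_1}(\eta)$ and
$-\pi_{B_2}(\eta)$, respectively, so both maps are Poisson. By $(ii)$,
$(\ker T\alpha)^{\hO}=\ker T\beta$, since $\xi_1$ runs over all $1$-forms as
$\eta$ does. By $(iii)$, with $\eta=df$, both maps are complete. Finally, $\alpha$
and $\beta$ are surjective submersions, as in any Lie groupoid.
\end{proof}

The case $B_1=B_2$ recovers \cite[Thm.~4.1]{BR}. We will not need it in
Section~\ref{sec:morita}.

\begin{corollary}\label{cor:groupoid}
If $B$ is closed and $\tau_B(\pi)$ is Poisson, then
$(G,\,\Omega+\alpha^*B-\beta^*B,\,\alpha,\beta)$ is a symplectic groupoid
integrating $(M,\pi_B)$.
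\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pair}, the form is symplectic and $\alpha$ is Poisson. The six
terms that $B$ contributes to the form on $G\times G\times\overline{G}$ cancel in
pairs on $\gamma_m$, by (\ref{eq:three}). So $\gamma_m$ is still isotropic, and it
has half the dimension.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:pair} is also necessary for $\hO$ to be
symplectic. By (\ref{eq:key}), a nonzero covector in the kernel of $1+B_1\pi$ or
$1+B_2\pi$ gives a nonzero vector in the kernel of $\hO$.
\end{remark}

\section{From gauge equivalence to Morita equivalence}
\label{sec:morita}

A \textbf{Morita equivalence bimodule} \cite{Xu91} between $(M_1,\pi_1)$ and
$(M_2,\pi_2)$ is a complete full dual pair
$(M_1,\pi_1)\leftarrow S\rightarrow(M_2,-\pi_2)$ in which the fibers of both maps
are connected and simply connected. When one exists, the two Poisson manifolds are
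\textbf{Morita equivalent}. We can now prove \cite[Thm.~5.1]{BR}.

\begin{theorem}\label{thm:morita}
Let $(M,\pi)$ be integrated by a symplectic groupoid $(G,\Omega,\alpha,\beta)$ with
connected and simply connected $\alpha$-fibers, and let $B$ be a closed $2$-form
for which $\tau_B(\pi)$ is Poisson. Then
\[
(M,\pi)\stackrel{\alpha}{\longleftarrow}(G,\Omega-\beta^*B)
\stackrel{\beta}{\longrightarrow}(M,-\pi_B)
\]
is a Morita equivalence bimodule. In particular, $(M,\pi)$ and $(M,\pi_B)$ are
Morita equivalent.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:pair} with $B_1=0$ and $B_2=B$. The $\beta$-fibers are
connected and simply connected because inversion identifies them with the
$\alpha$-fibers.
\end{proof}

\begin{remark}
The computation (\ref{eq:key}) has precedents. For $B_1=0$ and exact $\xi$, its
first half is one of the two relations in the Claim within the proof of
\cite[Thm.~5.1]{BR}. A calculation of the same kind, for the $2$-form defined by a
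bisection, appears in \cite[Sec.~1.6]{AM}. The nondegeneracy argument is a variant
of the familiar fact that $1+PQ$ is invertible if and only if $1+QP$ is.

The saving comes from using (\ref{eq:key}) on both sides and for all $1$-forms.
The passage from (\ref{eq:def}) to (\ref{eq:inverse}) takes the place of
Lemmas~2.11--2.15 and Theorems~2.16 and~3.6 of \cite{BR}. As for completeness, the
$1$-form $\xi=(1+B\pi)^{-1}df$ is in general not closed, so the hamiltonian vector
field of $\beta^*f$ on the bimodule is in general not hamiltonian for $\Omega$. In
\cite{BR} the second symplectic groupoid serves to make it hamiltonian again. By
(\ref{eq:inverse}), this vector field is simply $L_\xi$, and left invariance is all
that its completeness requires.
\end{remark}

\end{document}
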